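\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oques}[thm]{Open question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dwas}{\mathrm{d}_{\mathcal W}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title[Sharp rates for triangle counts]{Sharp rates of convergence for triangle counts in linear preferential attachment models}
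\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the number of triangles in a linear preferential attachment graph approaches its limit law, for all $m\ge2$ and $\delta>-m$. The Wasserstein distance is asymptotic to a positive constant times $(\log n)^{-1/2}$ when $\delta>0$, and times $(\log n)^{-1}$ when $\delta\le0$. No other centering or scaling improves these orders. The results hold for a class of models that includes the sequential, instantaneous and Bollob\'as--Riordan variants. They sharpen the upper bound $O((\log n)^{-1/2})$ of Dey and Terlov for the sequential variant, and prove their conjecture for the instantaneous one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

Triangles are the simplest sign of clustering in a network. In the preferential attachment graphs of Barab\'asi and Albert~\cite{BA99} they are rare, and their number depends strongly on the tail of the degree distribution. Its mean has long been understood, but its limit law was found only recently, and for one version of the model. That leaves two questions: how accurate is the limit law, and does it survive a change of the attachment rule?

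We answer both for the following class of multigraph processes $(G_n)_{n\ge2}$. The \emph{weight} of a vertex $v$ is $w_v(n):=\deg_{G_n}(v)+\delta$, where a loop counts twice, and $S_n:=\sum_{v\le n}w_v(n)$.
\begin{itemize}[leftmargin=2em]
\item[] \textbf{Parameters:} an integer $m\ge2$, $\delta>-m$, $\epsilon\in[0,1]$, and non-random numbers $S_{n,\ell}$, $0\le\ell<m$, with $S_n+\epsilon\ell\le S_{n,\ell}\le S_n+O(1)$.
\item[] \textbf{Start:} $G_2$ is a possibly random multigraph on $\{1,2\}$ with a non-random number of edges and both degrees at least $m$. (Thus every $S_n$ is non-random.)
\item[] \textbf{Step:} vertex $n+1$ places $m$ edges, one at a time. If $x_v$ of its first $\ell$ edges went to $v\in[n]$, the next one goes to $v$ with probability
\[
\frac{w_v(n)+\epsilon x_v}{S_{n,\ell}}.
\]
With the remaining probability it is a loop at $n+1$.
\end{itemize}
The \emph{sequential} model has $\epsilon=1$ and $S_{n,\ell}=S_n+\ell$. The \emph{instantaneous} model has $\epsilon=0$ and $S_{n,\ell}=S_n$. Both start from $m$ parallel edges and have no loops. Models obtained by collapsing a tree process also belong to the class, with $\epsilon=1$: that of Bollob\'as and Riordan~\cite{BR03} has $\delta=0$ and $S_{n,\ell}=S_n+2\ell+1$, and that of Eggemann and Noble~\cite{EN11} has $S_{n,\ell}=S_n+(2+\delta/m)\ell$.

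Let $A_{uv}$ be the number of edges between $u\ne v$, and put $A_{vv}=0$. As in~\cite{DT26}, triangles are counted with multiplicity:
\[
T_n:=\sum_{i<j<k\le n}A_{ij}A_{ik}A_{jk}.
\]
The mean $\E T_n$ has order $\log n$, $(\log n)^3$ or $n^{|\delta|/(2m+\delta)}\log n$ according as $\delta$ is positive, zero or negative~\cite{BR03,EN11,GS19}. The best distributional result we know of is due to Dey and Terlov. It is stated in the $L^1$-Wasserstein distance $\dwas(X,X'):=\sup_{\mathrm{Lip}(h)\le1}|\E h(X)-\E h(X')|$.

\begin{thm}[{\cite[Theorem 1.3]{DT26}}]\label{thm:DT}
In the sequential model, the suitably normalized count $T_n$ is within Wasserstein distance $O((\log n)^{-1/2})$ of a limit law. The limit is Gaussian for $\delta>0$, and is an explicit series in independent Beta variables for $\delta\le0$.
\end{thm}

They ask whether this rate is optimal for $\delta>0$ and whether it can be improved for $\delta\le0$ \cite[Remark 1.5]{DT26}. For the instantaneous model they conjecture the same Gaussian approximation when $\delta>0$, and ask for the limit when $\delta\le0$ \cite[Conjecture 8.2, Open question 8.3]{DT26}.

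We write $\lesssim$ for an inequality up to a non-random constant, and $\asymp$ when it holds in both directions. Constants may depend on the model and on fixed auxiliary exponents, but \emph{never on the moment index called $k$}. The symbol $O_{L^2}(x)$ denotes a variable of $L^2$ norm $\lesssim x$, and $Z$ is a standard normal variable independent of everything else.

\subsection{Main results}
Put
\[
a:=m+\delta,\qquad \kappa:=2m+\delta,\qquad \eta:=m/\kappa,\qquad b:=m(m+1)\mathbf 1_{\{\delta=0\}},\qquad L:=\log n.
\]
Thus $\delta>0$ exactly when $\eta<1/2$. Define
\[
s_n:=\begin{cases}
\sqrt{\lambda L},\quad \text{with }\lambda:=\dfrac{m^2(m-1)a^2(a+1)}{\kappa\delta^2},&\delta>0,\\[2ex]
\dfrac{m-1}{16}\,L^2,&\delta=0,\\[2ex]
\dfrac{m^2(m-1)a}{\kappa^2|\delta|}\,n^{|\delta|/\kappa}L,&\delta<0,
\end{cases}
\qquad\quad
\hT_n:=\begin{cases}\dfrac{T_n-\E T_n}{s_n},&\delta\ge0,\\[2ex] \dfrac{T_n}{s_n},&\delta<0.\end{cases}
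\]
All results hold for every model in the class. The first identifies the limit for $\delta\le0$.

\begin{thm}\label{thm:limit}
Let $\delta\le0$. The limits
\[
\xi_v:=\lim_{n\to\infty}\frac{w_v(n)}{n^\eta},\qquad W:=\lim_{N\to\infty}\Bigl(\sum_{v\le N}\xi_v^2-b\log N\Bigr)
\]
exist almost surely, and $W$ has a density $f$ in the Schwartz class. Put $W_*:=W-\E W$ if $\delta=0$, and $W_*:=W$ if $\delta<0$. Then $\hT_n\to W_*$ almost surely and in $L^2$.
\end{thm}

For $\delta>0$ put $W_*:=Z$. Our main result gives the exact rate in all three regimes.

\begin{thm}\label{thm:main}
Let $m\ge2$ and $\delta>-m$.
\begin{enumerate}[\upshape (i)]
\item\label{main:pos} If $\delta>0$ and $U$ is uniform on $[-\frac12,\frac12]$ and independent of $Z$, then
\[
\lim_{n\to\infty}\sqrt{\lambda\log n}\;\dwas(\hT_n,Z)=\E\Bigl|U+\frac{1-Z^2}{6}\Bigr|.
\]
The same holds with $\sqrt{\var T_n}$ in place of $s_n$ in the definition of $\hT_n$.
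\item\label{main:neg} If $\delta\le0$, then
\[
\lim_{n\to\infty}\log n\cdot\dwas(\hT_n,W_*)=c_*\in(0,\infty),
\]
where $c_*$ is given by~\eqref{eq:cstar}.
\item\label{main:inf} No other normalization improves the order: as $n\to\infty$,
\[
\inf_{x\in\mathbb R,\;y>0}\dwas\Bigl(\frac{T_n-x}{y},W_*\Bigr)\asymp\begin{cases}(\log n)^{-1/2},&\delta>0,\\ (\log n)^{-1},&\delta\le0.\end{cases}
\]
\end{enumerate}
\end{thm}

For $\delta>0$, a Poisson law is a better approximation than the Gaussian one. Let $\Pi_\mu$ denote a Poisson variable of mean $\mu$.

\begin{thm}\label{thm:poisson}
Let $\delta>0$. Then $\E T_n$ and $\var T_n$ both equal $\lambda\log n+O(1)$, and
\[
\dtv(T_n,\Pi_{\E T_n})\lesssim\frac1{\log n},\qquad \dwas(T_n,\Pi_{\E T_n})\lesssim\frac1{\sqrt{\log n}}.
\]
\end{thm}

The central Poisson probabilities have order $(\log n)^{-1/2}$, so this includes a local limit theorem. For uniform attachment, Poisson approximations of cycle counts were obtained by Bj\"orklund, Holmgren, Janson and Lo~\cite{BHJL25}.

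\begin{rem}[Normalizing constants]
In the sequential model with $\delta\le0$, the limit in Theorem~\ref{thm:DT} is $W_*/\E\xi_1^2$; see Section~\ref{sec:closing}. Our computation gives different values for the constant $\gamma$ of \cite[Remark 1.4]{DT26}. It has an extra factor $\sqrt{m+\delta}$ for $\delta>0$, and $\E\xi_1^2/\kappa^2$ for $\delta\le0$. Our $\lambda$ agrees with the constant in the mean found in~\cite{EN11}.
\end{rem}

\subsection{Our techniques}
The proof of Theorem~\ref{thm:DT} conditions on the Beta variables of the P\'olya urn representation~\cite{BBCS14}. No such representation is available to us for the instantaneous model, so we work forward in time. There are three ingredients.
\begin{itemize}[leftmargin=*,itemsep=4pt]
\item \emph{A triangular system.} The rate at which triangles appear is a quadratic form in the weights, whose drift involves only itself and the sum of squared weights. Solving this system gives a second-order expansion of $T_n$. The recursion for the expected sum of squared degrees is well known (see~\cite{ORS13}), the degree martingales are those of M\'ori~\cite{Mor05}, and the structure resembles a triangular urn~\cite{Jan06}.
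\item \emph{Smoothness of the limit.} For $\delta=0$, the variable $\hT_n$ really differs from $W_*$ by a noise of size $L^{-1/2}$. This noise is asymptotically Gaussian and independent of $W$, so it moves a smooth law by only $O(1/L)$. We prove smoothness by merging many pairs of vertices and splitting them again independently. That such a split is an urn is the idea behind~\cite{BBCS14,PRR17}.
\item \emph{High moments.} For the lower bound we must show that the second-order term cannot be absorbed into the normalization. It behaves like a negative multiple of $W\log W$ when $W$ is large, and we detect this by estimating $k$-th moments uniformly in $k$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:decomp} sets up the triangular system and states its asymptotics as Theorem~\ref{thm:expansion}. Section~\ref{sec:moments} contains the moment bounds, and Section~\ref{sec:expansion} proves Theorem~\ref{thm:expansion}. Section~\ref{sec:pos} treats $\delta>0$. For $\delta\le0$, Section~\ref{sec:limit} proves Theorem~\ref{thm:limit} and Section~\ref{sec:neg} finds the rate. Section~\ref{sec:closing} contains closing remarks.

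\section{Compensator decomposition}\label{sec:decomp}

\subsection{One step of the process}
Let $\cF_n$ be the history up to time $n$. We write $\pr_n,\E_n,\var_n$ for conditioning on $\cF_n$, put $\Delta x_n:=x_{n+1}-x_n$, and often omit the argument $n$. Note that $w_v\ge a$, that $S_n=\kappa n+O(1)$, and that each vertex has boundedly many edges to older vertices.

Let $V_1,\dots,V_m\in[n+1]$ be the endpoints chosen by vertex $n+1$. Let $X_v$ be the number of them equal to $v\in[n]$, and $J$ the number of loops. The new vertex has weight $a+J$. Whatever the earlier edges did, the next one goes to $v$ with probability $\lesssim w_v/n$, and is a loop with probability at most $1-S_n/S_{n,\ell}\lesssim1/n$. With the convention $w_{n+1}(n):=a$, it follows that for distinct $\ell_1,\dots,\ell_r$ and arbitrary $v_1,\dots,v_r\in[n+1]$,
\begin{equation}\label{eq:upper}
\pr_n(V_{\ell_1}=v_1,\dots,V_{\ell_r}=v_r)\lesssim\prod_{i=1}^r\frac{w_{v_i}}n.
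\end{equation}
In particular, $\E_nX_v(X_v-1)\lesssim w_v^2/n^2$, $\E_nJX_v\lesssim w_v/n^2$ and $\E_nJ\lesssim1/n$.

For $v\in[n]$ we have $S_{n,\ell}\,\pr_n(V_{\ell+1}=v)=w_v+\epsilon\sum_{i\le\ell}\pr_n(V_i=v)$. By induction on $\ell$, this probability is a non-random multiple of $w_v$. Use the same identity on the event that an earlier edge went to $u\neq v$, and bound the $\epsilon$-terms by~\eqref{eq:upper}. We obtain
\begin{equation}\label{eq:means}
\E_nX_v=\pi_nw_v,\qquad \E_nX_uX_v=\frac{m(m-1)}{\kappa^2n^2}\,w_uw_v\,\bigl(1+O(1/n)\bigr)\quad(u\ne v),
\end{equation}
where $\pi_n=\eta/n+O(n^{-2})$ is non-random. Consequently there are numbers $c_n\sim n^\eta$ such that each $w_v(n)/c_n$ is a nonnegative martingale. This proves that $\xi_v$ exists.

\subsection{The triangular system}
Let $R_v:=\sum_{v<u\le n}A_{uv}w_u$ be the weight of the younger neighbours of $v$. Then
\[
\Delta R_v=\sum_{v<u\le n}A_{uv}X_u+(a+J)X_v,\qquad \Delta[w_v(w_v+1)]=2(w_v+1)X_v+X_v(X_v-1),
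\]
and $\Delta[w_vR_v]=X_vR_v+(w_v+X_v)\Delta R_v$. By~\eqref{eq:upper} and~\eqref{eq:means},
\begin{align}
\E_n\Delta R_v&=\frac\eta n(R_v+aw_v)+O\Bigl(\frac{R_v+w_v}{n^2}\Bigr),\label{eq:R}\\
\E_n\Delta[w_v(w_v+1)]&=\frac{2\eta}nw_v(w_v+1)+O\Bigl(\frac{w_v^2}{n^2}\Bigr),\label{eq:Pv}\\
\E_n\Delta[w_vR_v]&=\frac{2\eta}nw_vR_v+\frac{a\eta}nw_v(w_v+1)+O\Bigl(\frac{w_v(w_v+R_v)}{n^2}\Bigr).\label{eq:Qv}
\end{align}
Define
\[
P_n:=\sum_{v\le n}w_v(w_v+1),\qquad Q_n:=\sum_{v\le n}w_vR_v=\sum_{u<v\le n}A_{uv}w_uw_v,
\]
together with $H_n:=P_n+Q_n$ and $D_n:=\max_{v\le n}(w_v+R_v)$. The new vertex contributes $(a+J)(a+J+1)$ to $P_{n+1}$, and has $R_{n+1}(n+1)=0$. Sum~\eqref{eq:Pv} and~\eqref{eq:Qv} over $v$, and use $H_n\gtrsim n$. For $p_n:=P_n/n^{2\eta}$ and $q_n:=Q_n/(a\eta n^{2\eta})$ we get
\begin{equation}\label{eq:system}
\Delta p_n=a(a+1)n^{-2\eta}+u_n,\qquad \Delta q_n=\frac{p_n}n+u_n'.
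\end{equation}
Here each of $u_n,u'_n$ has the form $d_n+e_n$, where $d_n$ is a martingale difference and
\begin{equation}\label{eq:noise}
|d_n|\lesssim D_nn^{-2\eta},\qquad \E_nd_n^2\lesssim D_nH_nn^{-1-4\eta},\qquad |e_n|\lesssim H_nn^{-2-2\eta}.
\end{equation}
The bounds on $d_n$ hold because $\Delta P_n$ and $\Delta Q_n$ are nonnegative, are $\lesssim D_n$, and have conditional means $\lesssim H_n/n$.

The number of new triangles, $\zeta_n:=\Delta T_n=\sum_{u<v\le n}A_{uv}X_uX_v$, is bounded by a constant. By~\eqref{eq:means},
\begin{equation}\label{eq:zeta}
\E_n\zeta_n=\chi\,n^{2\eta-2}q_n\bigl(1+O(1/n)\bigr),\qquad \chi:=\frac{m^2(m-1)a}{\kappa^3}.
\end{equation}
We decompose
\[
T_n=\Lambda_n+M_n,\qquad \Lambda_n:=\sum_{j=2}^{n-1}\E_j\zeta_j,
\]
so that $M_n$ is a martingale with $\E M_n^2\lesssim\E T_n$. The next two statements describe the increments of $T_n$.

\begin{thm}\label{thm:expansion}
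There is $c>0$ such that the following hold.
\begin{enumerate}[\upshape (i)]
\item If $\delta>0$, then $\norm{\E_n\zeta_n-\lambda/n}_2\lesssim n^{-1-c}$.
\item If $\delta\le0$, then the limit $W$ of Theorem~\ref{thm:limit} exists, and there is a random variable $Y$ such that, uniformly in integers $n\ge k\ge20$,
\begin{gather}
\norm{p_n-b\log n-W}_k+\norm{q_n-\tfrac b2\log^2n-W\log n-Y}_k\lesssim k^{2-2\eta}(n/k)^{-c},\label{eq:expansion}\\
\norm{W}_k+\norm{Y+W\log k}_k\lesssim k^{2-2\eta}.\label{eq:WY}
\end{gather}
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:double}
If $\delta\ge0$, then $\E\zeta_n(\zeta_n-1)\lesssim n^{2\eta-2}$.
\end{lem}

\section{Moment bounds}\label{sec:moments}

\begin{lem}\label{lem:growth}
Let $(K_n)_{n\ge N}$ be nonnegative and adapted, with $0\le\Delta K_n\le B$ and $\E_n\Delta K_n\le(\gamma/n+B/n^2)K_n$. Then for all $p\ge1$ and $n\ge N$,
\[
\norm{K_n}_p\le C\,(\norm{K_N}_p+p)\,(n/N)^\gamma,
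\]
where $C$ depends only on $B$ and $\gamma$.
\end{lem}
\begin{proof}
Let $g(z)=(z+pB)^p$. For $0\le t\le B$ we have $g(z+t)-g(z)\le pt\,(z+pB+B)^{p-1}$. The AM--GM inequality gives $z(z+pB+B)^{p-1}\le g(z)$. Hence
\[
\E_ng(K_{n+1})\le\bigl(1+p(\gamma/n+B/n^2)\bigr)g(K_n)\le e^{p(\gamma/n+B/n^2)}g(K_n).
\]
Iterate and take $p$-th roots.
\end{proof}

By~\eqref{eq:means}, the lemma applies with $\gamma=\eta$ to the total weight of any fixed set of vertices. In particular, for fixed $p$,
\begin{equation}\label{eq:wv}
\norm{w_v(n)}_p\lesssim(n/v)^\eta,\qquad\norm{\xi_v}_p\lesssim v^{-\eta}.
\end{equation}

\begin{lem}\label{lem:DH}
Let $\bar\eta=\max(2\eta,1)$ and fix $\theta\in(0,1/2)$. Uniformly in integers $n\ge k\ge1/\theta$,
\[
\norm{D_n}_k\lesssim k\,(n/k)^{\eta+\theta},\qquad\norm{H_n}_k\lesssim k^2\,(n/k)^{\bar\eta+\theta}.
\]
\end{lem}
\begin{proof}
By~\eqref{eq:means} and~\eqref{eq:R}, the process $K_v:=w_v+\theta R_v/(2a\eta)$ satisfies the hypotheses of Lemma~\ref{lem:growth} with $\gamma=\eta+\theta/2$. At time $v\vee k$ it is $\lesssim k$. Indeed, $K_v(k)\lesssim S_k$ if $v\le k$, while $R_v(v)=0$ and $w_v(v)\le a+m$ if $v>k$. Therefore
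\[
\norm{K_v(n)}_{2k}\lesssim k\Bigl(\frac n{v\vee k}\Bigr)^{\eta+\theta/2}.
\]
Split $[n]$ into $I_0=[k]$ and the nonempty sets $I_j=(2^{j-1}k,2^jk]\cap[n]$, and put $x_j=n/(2^jk)\ge1/2$. Bound a maximum of $2k$-th powers by their sum, and use $n^{1/(2k)}\le2(n/k)^{\theta/2}$. This gives
\[
\Bigl\Vert\max_{v\in I_j}K_v(n)\Bigr\Vert_{2k}\lesssim k\,(n/k)^{\theta/2}x_j^{\eta+\theta/2}.
\]
Summing over $j$ proves the bound on $D_n$. Next, Lemma~\ref{lem:growth}, started at time $n\wedge2^jk$, gives $\Vert\sum_{v\in I_j}w_v(n)\Vert_{2k}\lesssim2^jk\,x_j^\eta$. Since $H_n\lesssim\sum_vw_vK_v$, the Cauchy--Schwarz inequality yields
\[
\norm{H_n}_k\lesssim k^2(n/k)^{\theta/2}\sum_j2^jx_j^{\bar\eta+\theta/2}\lesssim k^2(n/k)^{\bar\eta+\theta}.
\]
The last sum is geometric because $\bar\eta+\theta/2>1$.
\end{proof}

We use Pinelis's form of the Burkholder--Rosenthal inequality \cite[Theorem 4.1]{Pin94}. For martingale differences $(d_n)$ and $k\ge2$, with an absolute constant,
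\begin{equation}\label{eq:pinelis}
\Bigl\Vert\sum_nd_n\Bigr\Vert_k\lesssim\sqrt k\,\Bigl\Vert\sum_n\E_nd_n^2\Bigr\Vert_{k/2}^{1/2}+k\,\Bigl\Vert\sup_n|d_n|\Bigr\Vert_k.
\end{equation}

\begin{lem}\label{lem:tail}
Let $\delta\le0$, and let martingale differences $d_n$ and variables $e_n$ satisfy~\eqref{eq:noise} for $n\ge N$. Uniformly in $N\ge k\ge20$,
\[
\Bigl\Vert\sum_{n\ge N}d_n\Bigr\Vert_k\lesssim k^{2-2\eta}(N/k)^{-1/5},\qquad\sum_{n\ge N}\norm{e_n}_k\lesssim k^{1-2\eta}(N/k)^{-1/5}.
\]
\end{lem}
\begin{proof}
Use Lemma~\ref{lem:DH} with $\theta=1/20$ and $\bar\eta=2\eta\ge1$. Since $D_n$ is nondecreasing,
\begin{align*}
\Bigl\Vert\sum_{n\ge N}\E_nd_n^2\Bigr\Vert_{k/2}&\lesssim\sum_{n\ge N}k^3(n/k)^{3\eta+2\theta}n^{-1-4\eta}\lesssim k^{3-4\eta}(N/k)^{2\theta-\eta},\\
\Bigl\Vert\sup_{n\ge N}|d_n|\Bigr\Vert_k&\lesssim\sum_{j\ge0}\norm{D_{2^{j+1}N}}_k(2^jN)^{-2\eta}\lesssim k^{1-2\eta}(N/k)^{\theta-\eta},\\
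\sum_{n\ge N}\norm{e_n}_k&\lesssim\sum_{n\ge N}k^2(n/k)^{2\eta+\theta}n^{-2-2\eta}\lesssim k^{1-2\eta}(N/k)^{\theta-1}.
\end{align*}
Now apply~\eqref{eq:pinelis}, noting that $\eta-2\theta\ge2/5$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:expansion} and Lemma~\ref{lem:double}}\label{sec:expansion}

\subsection{Proof of Theorem~\ref{thm:expansion}(i)}
Lemma~\ref{lem:DH} gives $\norm{D_n}_2\lesssim n^{\eta+\theta}$ and $\norm{H_n}_2\lesssim n^{1+\theta}$ for any fixed $\theta>0$. By~\eqref{eq:noise} and orthogonality,
\[
\Bigl\Vert\sum_{j<n}u_j\Bigr\Vert_2+\Bigl\Vert\sum_{j<n}u'_j\Bigr\Vert_2\lesssim\Bigl(\sum_{j<n}j^{2\theta-3\eta}\Bigr)^{1/2}+\sum_{j<n}j^{\theta-1-2\eta}.
\]
Both $0$ and $(1-3\eta)/2$ are smaller than $1-2\eta$. So the right side is $\lesssim n^{1-2\eta-c}$ for small enough $\theta$ and $c\in(0,1-2\eta)$. Summing the two equations~\eqref{eq:system} in turn gives
\[
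p_n=\frac{a(a+1)}{1-2\eta}n^{1-2\eta}+O_{L^2}(n^{1-2\eta-c}),\qquad q_n=\frac{a(a+1)}{(1-2\eta)^2}n^{1-2\eta}+O_{L^2}(n^{1-2\eta-c}).
\]
Insert this in~\eqref{eq:zeta} and use $1-2\eta=\delta/\kappa$.\qed

\subsection{Proof of Theorem~\ref{thm:expansion}(ii)}
Take $c=1/5$ if $\delta=0$, and $c=\min(1/5,2\eta-1)$ if $\delta<0$. By~\eqref{eq:system},
\begin{equation}\label{eq:tn}
\Delta(p_n-b\log n)=u_n+t_n,\qquad t_n\text{ non-random},\qquad\sum_{j\ge n}|t_j|\lesssim n^{-c}.
\end{equation}
By Lemma~\ref{lem:tail}, $p_n-b\log n$ converges in every $L^k$. Call the limit $W$ for now; it satisfies the first bound in~\eqref{eq:expansion}. Since $H_k\lesssim S_k^2\lesssim k^2$, we have, deterministically,
\begin{equation}\label{eq:det}
p_k+q_k+b\log^2k\lesssim k^{2-2\eta}.
\end{equation}
Taking $n=k$ therefore gives $\norm W_k\lesssim k^{2-2\eta}$.

Next let $y_n=q_n-\frac b2\log^2n-W\log n$. Then
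\[
\Delta y_n=u'_n+\frac{p_n-b\log n-W}n+O\Bigl(\frac{|W|+\log n}{n^2}\Bigr).
\]
Lemma~\ref{lem:tail} and the bounds just proved show that $y_n$ converges to some $Y$, with $\norm{Y-y_n}_k\lesssim k^{2-2\eta}(n/k)^{-c}$. This completes~\eqref{eq:expansion}. Taking $n=k$ and using~\eqref{eq:det} completes~\eqref{eq:WY}.

It remains to identify $W$. For fixed $N$, the process $n^{-2\eta}\sum_{v\le N}w_v(w_v+1)$, $n\ge N$, starts at $p_N$ and tends to $\sum_{v\le N}\xi_v^2$. By~\eqref{eq:Pv}, its increments have the form $d_n+e_n$ and obey~\eqref{eq:noise}. Lemma~\ref{lem:tail} now shows that $\sum_{v\le N}\xi_v^2-b\log N-W$ is $O(N^{-c})$ in $L^p$ for every fixed $p$. By the Borel--Cantelli lemma, it tends to zero almost surely.\qed

\subsection{Proof of Lemma~\ref{lem:double}}
Write $\zeta_n=\sum_{\ell<\ell'}A_{V_\ell V_{\ell'}}$, where $A$ is the matrix of $G_n$ and terms involving a loop are zero. Expand $\zeta_n(\zeta_n-1)$ according to whether two index pairs coincide, share one index or are disjoint. Since $\sum_uA_{uv}w_u\lesssim D_n$, the bound~\eqref{eq:upper} gives
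\[
\E_n\zeta_n(\zeta_n-1)\lesssim\frac1{n^2}\sum_{u<v\le n}\mathbf 1_{\{A_{uv}\ge2\}}w_uw_v+\frac{D_nQ_n}{n^3}+\frac{Q_n^2}{n^4}.
\]
Take $\theta=\eta/4$. By Lemma~\ref{lem:DH}, the last two terms have mean $\lesssim n^{2\eta-2}$. By~\eqref{eq:upper} and~\eqref{eq:wv}, $\pr(A_{uv}\ge2)\lesssim u^{-2\eta}v^{2\eta-2}$ for $u<v$. H\"older's inequality gives
\[
\E\bigl[\mathbf 1_{\{A_{uv}\ge2\}}w_uw_v\bigr]\le\pr(A_{uv}\ge2)^{1-\theta}\norm{w_u}_{2/\theta}\norm{w_v}_{2/\theta}\lesssim n^{2\eta}u^{-3\eta}v^{\eta-2+2\theta}.
\]
The sum of this over $u<v$ is $\lesssim n^{2\eta}\sum_uu^{-1-2\eta+2\theta}\lesssim n^{2\eta}$.\qed

\section{Rate of convergence for positive $\delta$}\label{sec:pos}

Both proofs of Theorem~\ref{thm:main}\ref{main:inf} use the following observation.

\begin{lem}\label{lem:types}
Let $r_n\to0$ and $y_n>0$. If $\dwas(\hT_n,W_*)$ and $\dwas(y_n\hT_n+x_n,W_*)$ are $O(r_n)$ along a subsequence, then $y_n=1+O(r_n)$ and $x_n=O(r_n)$ along it.
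\end{lem}
\begin{proof}
The functionals $X\mapsto\E X$ and $X\mapsto\E|X-\E X|$ are Lipschitz for $\dwas$, and $W_*$ is not constant. The second functional gives the claim for $y_n$. The first then gives the claim for $x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\mu_j=\E\zeta_j$. By Theorem~\ref{thm:expansion}(i) and Lemma~\ref{lem:double}, for some $c>0$,
\begin{equation}\label{eq:summable}
|\mu_j-\lambda/j|+\norm{\E_j\zeta_j-\mu_j}_2+\E\zeta_j(\zeta_j-1)+\E(\E_j\zeta_j)^2\lesssim j^{-1-c}.
\end{equation}
Hence $\E T_n$ and $\E M_n^2$ equal $\lambda L+O(1)$, and $\var\Lambda_n\lesssim1$. Also
\[
|\cov(M_n,\Lambda_n)|\le\sum_{j<n}|\cov(M_j,\E_j\zeta_j)|\lesssim\sum_jj^{-1-c}\sqrt{\log j}<\infty.
\]
So $\var T_n=\lambda L+O(1)$.

We replace the $\zeta_j$ by Poisson variables one at a time. Given a test function $h$, put $\mu_{>j}=\sum_{j<i<n}\mu_i$ and $g_j(x)=\E h(x+\Pi_{\mu_{>j}})$. Then
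\[
\E h(T_n)-\E h(\Pi_{\E T_n})=\sum_{j=2}^{n-1}\E\bigl[g_j(T_j+\zeta_j)-g_j(T_j+\Pi_{\mu_j})\bigr],
\]
with $\Pi_{\mu_j}$ independent of $T_j$. Let $\nabla g(x)=g(x+1)-g(x)$. For integers $r\ge0$ we have $|g(x+r)-g(x)-r\nabla g(x)|\le\binom r2\norm{\nabla^2g}_\infty$. So the $j$-th term equals
\[
\cov\bigl(\E_j\zeta_j,\nabla g_j(T_j)\bigr)+O\bigl(\norm{\nabla^2g_j}_\infty j^{-1-c}\bigr).
\]
Moreover $\var\nabla g_j(T_j)\le\norm{\nabla^2g_j}_\infty^2\var T_j$. By~\eqref{eq:summable}, the $j$-th term is thus $O(\norm{\nabla^2g_j}_\infty j^{-1-c/2})$.

Now $\sum_i|\pr(\Pi_\mu=i-1)-\pr(\Pi_\mu=i)|=\E|\Pi_\mu-\mu|/\mu\lesssim(1+\mu)^{-1/2}$. Using this once gives $\norm{\nabla^2g_j}_\infty\lesssim(1+\mu_{>j})^{-1/2}$ for $1$-Lipschitz $h$. Using it twice, with mean $\mu_{>j}/2$, gives $\norm{\nabla^2g_j}_\infty\lesssim(1+\mu_{>j})^{-1}$ for $|h|\le1$. For $j\le\sqrt n$ we have $1+\mu_{>j}\gtrsim L$, and the terms with $j>\sqrt n$ contribute $O(n^{-c/4})$. Both bounds follow.
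\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\delta>0$]
Let $\mu=\E T_n$. The numbers $\sqrt\mu$, $s_n$ and $\sqrt{\var T_n}$ agree up to factors $1+O(1/L)$. By Theorem~\ref{thm:poisson}, with any of these scalings,
\[
\dwas(\hT_n,Z)=\dwas\bigl((\Pi_\mu-\mu)/\sqrt\mu,Z\bigr)+O(1/L).
\]
The rest is the Poisson case of Esseen's mean central limit theorem~\cite{Ess58}. Write $\Phi,\varphi$ for the normal distribution function and density, and $\{\cdot\}$ for the fractional part. The classical expansion~\cite{Che49} states that, uniformly in $x$,
\[
\pr(\Pi_\mu\le\mu+x\sqrt\mu)-\Phi(x)=\frac{\varphi(x)}{\sqrt\mu}\Bigl(\frac{1-x^2}6+\frac12-\{\mu+x\sqrt\mu\}\Bigr)+O(1/\mu).
\]
The Wasserstein distance is the $L^1$ norm of the left side. By Chernoff's bound, the range $|x|>\log\mu$ contributes $O(1/\mu)$. The fractional part has period $\mu^{-1/2}\to0$ and averages to a uniform variable. This proves part~\ref{main:pos}.

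For part~\ref{main:inf}, suppose that $\dwas((T_n-x_n)/y_n,Z)=o(L^{-1/2})$ along a subsequence. Lemma~\ref{lem:types} gives $y_n\sim s_n$. The variable $(T_n-x_n)/y_n$ lies on a lattice of span $1/y_n$. Testing against the distance to this lattice shows that the Wasserstein distance is $\gtrsim1/y_n\asymp L^{-1/2}$, a contradiction.
\end{proof}

\section{The limit for non-positive $\delta$}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Existence of $\xi_v$ and $W$ has been shown. Insert~\eqref{eq:expansion} in~\eqref{eq:zeta} and sum. If $\delta<0$, put $\nu=2\eta-1=|\delta|/\kappa$. Then $s_n=\chi n^\nu L/\nu$ and $\sum_{j<n}j^{\nu-1}\log j=n^\nu(L-1/\nu)/\nu+O(1)$. So for some $c'>0$,
\begin{equation}\label{eq:Tneg}
T_n=s_n\Bigl(W+\frac{Y-W/\nu}L\Bigr)+M_n+O_{L^2}(s_nn^{-c'}).
\end{equation}
If $\delta=0$, then $\chi=(m-1)/8$ and $s_n=\chi L^2/2$, and
\begin{equation}\label{eq:Tzero}
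T_n=\chi\Bigl(\frac b6L^3+\frac12WL^2+YL\Bigr)+M_n+O_{L^2}(1).
\end{equation}
By~\eqref{eq:expansion} with a large fixed $k$ and the Borel--Cantelli lemma, the error in the expansion of $q_n$ tends to zero almost surely. So the last terms in~\eqref{eq:Tneg} and~\eqref{eq:Tzero} are also $o(s_n)$ almost surely. In both cases $\sum_n\E\zeta_n^2/s_n^2\lesssim\sum_n\E\zeta_n/s_n^2<\infty$, so Kronecker's lemma gives $M_n/s_n\to0$ almost surely and in $L^2$. Hence $\hT_n\to W_*$ in both senses.

Since $W$ has all moments, every derivative of its characteristic function is bounded. By Lemma~\ref{lem:fourier} below, the function itself decays faster than any power. The Landau--Kolmogorov inequality on half-lines gives the same decay for each derivative. So the characteristic function is in the Schwartz class, and $W$ has a Schwartz density.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $\delta\le0$. For every $r>0$, $|\E e^{\mathrm itW}|=O(t^{-r})$ as $t\to\infty$.
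\end{lem}
\begin{proof}
Let $N=\lceil t^{1/(2\eta)+1/10}\rceil$. Divide $I=(2N,4N]$ into the pairs $\{2j-1,2j\}$, $N<j\le2N$, and put $\Xi_j=\xi_{2j-1}+\xi_{2j}$.

\emph{Step 1: merging the pairs.} Let $\cG$ record $G_2$ and the endpoint of every edge, with one exception: when a vertex later than $2j$ sends an edge into the $j$-th pair, $\cG$ records only the pair. Attachment probabilities are additive over vertices, so this coarse process evolves autonomously. Given that such an edge enters the $j$-th pair, it chooses the member $v$ with probability proportional to $w_v+\epsilon x_v$. This depends only on the history of that pair. We may therefore run the coarse process first and make these choices afterwards.

Thus, given $\cG$, the pairs evolve as independent two-colour urns. The $j$-th urn starts at time $2j$ with known weights in $[a,a+2m]$. It receives its draws in batches of known sizes between $1$ and $m$, one batch for each vertex that sends edges to the pair. The variables $\Xi_j$ and $W-\sum_{v\in I}\xi_v^2$ are $\cG$-measurable. If $\Xi_j>0$, there are infinitely many batches, and
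\[
\xi_{2j-1}^2+\xi_{2j}^2=\Xi_j^2\bigl(\tfrac12+2(B^{(j)}-\tfrac12)^2\bigr),
\]
where $B^{(j)}$ is the limiting proportion of the first colour.

\emph{Step 2: each urn is nondegenerate.} Fix one urn with infinitely many batches, and work conditionally on $\cG$. Let $B_i$ be the proportion after $i$ batches, and $B$ its limit. The ratio of $w_v+\epsilon x_v$ to its sum over the pair is a martingale within a batch. So every draw of the next batch has the first colour with probability $B_i$, and $(B_i)$ is a martingale. Its increments are $O(1/i)$, whence
\[
\E\bigl[(B-\tfrac12)^2\mid\text{first $i$ batches}\bigr]=(B_i-\tfrac12)^2+O(1/i).
\]
If all draws in these batches have the first colour, then $B_i=1-O(1/i)$. If the colours alternate, then $B_i=\frac12+O(1/i)$. For a large constant $i$, the conditional expectation is therefore above $1/5$ in the first case and below $1/10$ in the second. Both events have probability bounded below, uniformly in the initial weights and batch sizes. Hence $\var((B-\frac12)^2\mid\cG)\gtrsim1$.

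For a variable $X\in[0,1]$ with independent copy $X'$ we have $|\E e^{\mathrm iX}|^2=\E\cos(X-X')\le e^{-c\var X}$, with an absolute $c>0$. It follows that, for some $c_1>0$,
\begin{equation}\label{eq:condcf}
\bigl|\E(e^{\mathrm itW}\mid\cG)\bigr|\le\exp\Bigl(-c_1t^2\sum_j\Xi_j^4\Bigr)\qquad\text{on the event }\Bigl\{\max_jt\,\Xi_j^2\le1\Bigr\}.
\end{equation}

\emph{Step 3: the sizes of the pairs.} By~\eqref{eq:wv}, $\norm{t\,\Xi_j^2}_p\lesssim tN^{-2\eta}\le t^{-1/10}$ for every fixed $p$. So the event in~\eqref{eq:condcf} fails with probability $O(t^{-r})$.

Let $w_I$ be the total weight of $I$. The martingale $w_I(n)/c_n$, $n\ge4N$, starts from a value $\gtrsim N^{1-\eta}$ and converges to $\sum_j\Xi_j$. Its increments are $O(n^{-\eta})$, with conditional variances $\lesssim w_I(n)n^{-1-2\eta}$. Lemma~\ref{lem:growth} gives $\norm{w_I(n)}_p\lesssim N(n/N)^\eta$. By~\eqref{eq:pinelis}, the limit differs from the starting value by $O(N^{1/2-\eta})$ in every fixed $L^p$. Hence $\sum_j\Xi_j\gtrsim N^{1-\eta}$ outside an event of probability $O(t^{-r})$. In that case, since $\eta<1$,
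\[
t^2\sum_j\Xi_j^4\ge t^2N^{-3}\Bigl(\sum_j\Xi_j\Bigr)^4\gtrsim t^2N^{1-4\eta}\gtrsim t^{1/5}.
\]
Taking expectations in~\eqref{eq:condcf} finishes the proof.
\end{proof}

\section{Rate of convergence for non-positive $\delta$}\label{sec:neg}

Define
\[
(Y_*,\sigma^2):=\begin{cases}\bigl(Y-W/\nu,\ 0\bigr),&\delta<0,\\[1ex]\Bigl(2(Y-\E Y),\ \dfrac{16m(m+1)}{3(m-1)}\Bigr),&\delta=0.\end{cases}
\]
For an integrable variable $V$ on the space of the process, let
\begin{equation}\label{eq:cstar}
\Gamma(V):=\int_{\mathbb R}\Bigl|\frac{\sigma^2}2f'(x)-f(x)\,\E(V\mid W=x)\Bigr|\,dx,\qquad c_*:=\Gamma(Y_*).
\end{equation}
The theorem follows from three lemmas, which we prove afterwards.

\begin{lem}\label{lem:second}
We have $\dwas\bigl(\hT_n,\ W_*+Y_*/L+\sigma Z/\sqrt L\bigr)=o(1/L)$.
\end{lem}

\begin{lem}\label{lem:perturb}
For integrable $V$, $\ h^{-1}\dwas\bigl(W_*+hV+\sigma\sqrt h\,Z,\ W_*\bigr)\to\Gamma(V)$ as $h\downarrow0$.
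\end{lem}

\begin{lem}\label{lem:positive}
For all real $\alpha$ and $\beta$, $\ \Gamma(Y_*+\beta W_*+\alpha)>0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\delta\le0$]
Part~\ref{main:neg} is the combination of the three lemmas, with $h=1/L$ and $\alpha=\beta=0$.

For part~\ref{main:inf}, suppose that $\dwas(y_n\hT_n+x_n,W_*)=o(1/L)$ along a subsequence, where $y_n>0$. By Lemma~\ref{lem:types}, we may assume that $L(y_n-1)\to\beta$ and $Lx_n\to\alpha$. By Lemma~\ref{lem:second}, $y_n\hT_n+x_n$ is then within Wasserstein distance $o(1/L)$ of
\[
W_*+(Y_*+\beta W_*+\alpha)/L+\sigma Z/\sqrt L.
\]
Lemma~\ref{lem:perturb} forces $\Gamma(Y_*+\beta W_*+\alpha)=0$, contrary to Lemma~\ref{lem:positive}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:second}}
For $\delta<0$ this follows from~\eqref{eq:Tneg}, since $\norm{M_n}_2\lesssim\sqrt{s_n}$.

Let $\delta=0$. Put $X=s_n(W_*+Y_*/L)$ and $\omega^2=\chi bL^3/6=\sigma^2s_n^2/L$. By~\eqref{eq:Tzero}, $T_n-\E T_n=X+M_n+O_{L^2}(1)$. We must show that
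\[
\dwas(X+M_n,X+\omega Z)=o(L).
\]
Let $N=\lceil\exp(L^{3/5})\rceil$. Then $\norm{M_N}_2\lesssim L^{9/10}$. Also $\norm{W-\E_NW}_2\lesssim N^{-c}$ by~\eqref{eq:expansion}, and $\norm{Y-\E_NY}_2\to0$ by martingale convergence. Hence $\norm{X-\E_NX}_2=o(L)$. Writing $X_j=\E_NX+M_j-M_N$ for $N\le j\le n$, it suffices to prove
\begin{equation}\label{eq:lindeberg}
\dwas(X_n,X_N+\omega Z)\lesssim L^{9/10}.
\end{equation}

We use Lindeberg's replacement argument for martingales, as in~\cite{Bol82}. Put $\tau_j=\chi b\log^2j/(2j)$ and $\tau_{>j}=\sum_{j<i<n}\tau_i$. We have $\var_j\zeta_j=\E_j\zeta_j+\E_j\zeta_j(\zeta_j-1)-(\E_j\zeta_j)^2$. So by~\eqref{eq:zeta}, \eqref{eq:expansion} and Lemma~\ref{lem:double}, for $j\ge N$,
\[
\E|\var_j\zeta_j-\tau_j|\lesssim\frac{\log j}j\lesssim\frac{\tau_j}{\log N},\qquad\E|\zeta_j-\E_j\zeta_j|^3\lesssim\E\zeta_j\lesssim\tau_j.
\]
For $1$-Lipschitz $h$ let $g_j(x)=\E h\bigl(x+(1+\tau_{>j})^{1/2}Z\bigr)$. Then
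\[
\Vert g_j''\Vert_\infty\lesssim(1+\tau_{>j})^{-1/2},\qquad\Vert g_j'''\Vert_\infty\lesssim(1+\tau_{>j})^{-1},\qquad g_{j-1}(x)=\E g_j(x+\sqrt{\tau_j}Z).
\]
Expand both $g_j(X_{j+1})$ and $g_j(X_j+\sqrt{\tau_j}Z)$ around the $\cF_j$-measurable point $X_j$. The first-order terms have mean zero, so
\[
|\E g_j(X_{j+1})-\E g_{j-1}(X_j)|\lesssim\frac{\tau_j}{(1+\tau_{>j})^{1/2}\log N}+\frac{\tau_j}{1+\tau_{>j}}.
\]
The $\tau_j$ are bounded and have sum $O(L^3)$. Comparison with an integral shows that the sum of the right side over $N\le j<n$ is $\lesssim L^{3/2}/\log N+\log L\lesssim L^{9/10}$.

At the two ends, $\norm{g_{n-1}-h}_\infty\le1$ and
\[
|\E g_{N-1}(X_N)-\E h(X_N+\omega Z)|\le\bigl|(1+\tau_{>N-1})^{1/2}-\omega\bigr|\lesssim\frac{\log^3N}{L^{3/2}}\lesssim L^{3/10}.
\]
This proves~\eqref{eq:lindeberg}.\qed

\subsection{Proof of Lemma~\ref{lem:perturb}}
By translation we may replace $W_*$ by $W$. Both sides of the claim are $1$-Lipschitz in $V\in L^1$. So we may assume that $V$ takes finitely many values $y_i$. Let $f_i$ be the density of the measure $\pr(W\in\cdot\,,V=y_i)$. Let $F$ and $F_h$ be the distribution functions of $W$ and $W+hV$. By continuity of translations in $L^1(\mathbb R)$,
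\[
\frac{F_h(x)-F(x)}h=-\sum_iy_i\int_0^1f_i(x-shy_i)\,ds\longrightarrow-f(x)\,\E(V\mid W=x)\quad\text{in }L^1(\mathbb R).
\]
Let $\gamma_h$ be the law of $\sigma\sqrt h\,Z$. By the heat equation,
\[
\frac{F_h*\gamma_h-F}h=\frac{F_h-F}h*\gamma_h+\frac{\sigma^2}2\int_0^1f'*\gamma_{sh}\,ds.
\]
Since $f'\in L^1(\mathbb R)$, this converges in $L^1(\mathbb R)$ to $\frac{\sigma^2}2f'-f\,\E(V\mid W=\cdot)$. The $L^1$ norm of the left side is the quantity in the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:positive}}
Let $\omega_k=\norm{W_+}_k$, where $W_+=\max(W,0)$. We first show that
\begin{equation}\label{eq:omega}
\omega_k\gtrsim k^{2-2\eta}\qquad\text{for large }k.
\end{equation}
Let $\cE_k\in\cF_k$ be the event that vertices $3,\dots,k$ send all their edges to vertex $1$. Along this history $w_1(n)\ge a+m(n-2)\gtrsim n$, so every edge has conditional probability bounded below. Thus $\pr(\cE_k)^{1/k}\gtrsim1$, and $p_k\gtrsim k^{2-2\eta}$ on $\cE_k$. By~\eqref{eq:tn},
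\[
W=p_k-b\log k+\sum_{n\ge k}d_n+\sum_{n\ge k}e_n+O(1).
\]
The sum of the $d_n$ has mean zero given $\cE_k$. By H\"older's inequality and Lemma~\ref{lem:tail},
\[
\E\Bigl(\sum_{n\ge k}|e_n|\Bigm|\cE_k\Bigr)\le\pr(\cE_k)^{-1/k}\sum_{n\ge k}\norm{e_n}_k\lesssim1.
\]
Hence $\E(W\mid\cE_k)\gtrsim k^{2-2\eta}$ for large $k$. Jensen's inequality gives $\omega_k\ge\pr(\cE_k)^{1/k}\,\E(W\mid\cE_k)$, which proves~\eqref{eq:omega}.

Now write $Y_*+\beta W_*+\alpha=rY+\beta'W+\alpha'$, where $r\in\{1,2\}$. Suppose that $\Gamma$ vanishes at this variable, so that
\[
\frac{\sigma^2}2f'(x)=f(x)\,\E(rY+\beta'W+\alpha'\mid W=x)\quad\text{for almost every }x.
\]
Multiply by $x_+^{k-1}$ and integrate by parts:
\[
-\frac{\sigma^2}2(k-1)\,\E W_+^{k-2}=(\beta'-r\log k)\,\omega_k^k+\E\bigl[\bigl(r(Y+W\log k)+\alpha'\bigr)W_+^{k-1}\bigr].
\]
By H\"older's inequality, \eqref{eq:WY} and~\eqref{eq:omega}, the last term is $O(k^{2-2\eta}\omega_k^{k-1})=O(\omega_k^k)$. The left side is zero if $\delta<0$. If $\delta=0$, it is $O(k\,\omega_k^{k-2})=O(\omega_k^k)$, because $\omega_k\gtrsim k$. Dividing by $\omega_k^k$ gives $\log k=O(1)$, which is false.\qed

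\section{Closing remarks}\label{sec:closing}

\subsection{The limit in the sequential model}
Let $\psi_1=1$, and let $\psi_t\sim\mathrm{Beta}(a,\kappa(t-1)-m)$, $t\ge2$, be independent. In the urn representation~\cite{BBCS14} of the sequential model, the edges are independent given $(\psi_t)$. An edge from $j$ goes to $v<j$ with probability $\psi_v\prod_{v<t<j}(1-\psi_t)$.

The product $\prod_{t\ge2}(1-\psi_t)/\E(1-\psi_t)$ converges almost surely to a positive limit, because the logarithms of its factors have summable means and variances. Also $\prod_{t=2}^j\E(1-\psi_t)$ is asymptotic to a constant times $j^{\eta-1}$. The strong law for independent indicators therefore gives
\begin{equation}\label{eq:beta}
\xi_v=\xi_1\,\psi_v\prod_{t=2}^v(1-\psi_t)^{-1},\qquad\frac{\xi_1^2}{\E\xi_1^2}=\prod_{t\ge2}\frac{(1-\psi_t)^2}{\E(1-\psi_t)^2}.
\end{equation}
So $\xi_v^2/\E\xi_1^2$ is the $v$-th term of the series in \cite[Theorem 1.3]{DT26}, before centering. The limit there is $W_*/\E\xi_1^2$, and Theorem~\ref{thm:main} gives its exact rate.

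Each term of the series counts the triangles at one vertex. Let $T_{n,i}$ be the number of triangles whose oldest vertex is $i$.

\begin{cor}
For $\delta\le0$, every model in the class and every fixed $i$, $\ T_{n,i}/s_n\to\xi_i^2$ in $L^2$.
\end{cor}
\begin{proof}
By~\eqref{eq:Pv} and~\eqref{eq:Qv}, the processes $w_i(w_i+1)/n^{2\eta}$ and $w_iR_i/(a\eta n^{2\eta})$ satisfy~\eqref{eq:system} and~\eqref{eq:noise} without the term $a(a+1)n^{-2\eta}$. The proof of Theorem~\ref{thm:expansion}(ii), with $b=0$, shows that the second equals $\xi_i^2\log n+O_{L^2}(1)$. By~\eqref{eq:means}, the conditional mean of $\Delta T_{n,i}$ is given by~\eqref{eq:zeta} with this process in place of $q_n$. So the compensator of $T_{n,i}$ is $s_n\xi_i^2+O_{L^2}(s_n/L)$. The martingale part has second moment $\lesssim\E T_n=o(s_n^2)$.
\end{proof}

Together with~\eqref{eq:beta}, this gives the joint convergence asked for in \cite[Open question 8.1]{DT26}, with the normalizing constant adjusted as in the introduction.

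\subsection{Open questions}
For the instantaneous model, Theorem~\ref{thm:limit} describes $W$ through the limiting degrees, but we have no closed formula like~\eqref{eq:beta}.

\begin{oques}
Is there a representation of $(\xi_v)$ by independent variables when $\epsilon=0$?
\end{oques}

Our class also excludes the rule that forces the $m$ endpoints to be distinct. Under that rule the merged process in Lemma~\ref{lem:fourier} is no longer autonomous.

\begin{oques}
Does Theorem~\ref{thm:main} hold when multiple edges are forbidden?
\end{oques}

\end{document}
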